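\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Main Question}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fold}{\mathrm{fold}}

\begin{document}

\title[Hall-Littlewood identities and orthosymplectic quivers]{Hall-Littlewood identities and the exceptional families of orthosymplectic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate, in every rank, the monopole formula for the orthosymplectic quivers that Bourget, Grimminger, Hanany, Sperling and Zhong attached to five-dimensional $Sp(k)$ gauge theories at infinite coupling, and for the foldings of these quivers. This proves the highest weight generating functions proposed for the exceptional families, and shows that their refined Hilbert series have a hidden $\Spin(2d)$ or $SL_d$ symmetry. The proof rests on a Cauchy identity and a Littlewood identity for the Hall-Littlewood polynomials of $\Spin(d)$.
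\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

We will prove closed formulas for the Coulomb branch Hilbert series of several infinite families of quivers with orthogonal and symplectic nodes. These quivers were introduced in \cite{O5} to describe the Higgs branches of five-dimensional $Sp(k)$ gauge theories at infinite coupling. Their Hilbert series are given by the monopole formula of \cite{CHZ}, a lattice sum whose dimension grows quadratically with $k$. We reduce it to a one-dimensional geometric sum by means of two identities for Hall-Littlewood polynomials of types $B$ and $D$.

The case $k=1$ of the $E_8$ family shows what is to be explained. Take two copies of the chain
$$ SO(2)-Sp(1)-SO(4)-Sp(2)-SO(6)-Sp(3), $$
and join their right-hand ends, together with one more node $Sp(1)$, to a central node $SO(8)$. The monopole formula is a $29$-fold sum, and it begins $1+248\tau^2+27000\tau^4+\cdots$. These numbers are dimensions of representations of $E_8$, although the two chains account only for a symmetry $\Spin(8)\times\Spin(8)$. For general $k$ the central node is $SO(d)$ with $d=2k+6$, and the evident symmetry $\Spin(d)\times \Spin(d)$ is expected to grow to $\Spin(2d)$.

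Table~4 of \cite{O5} predicts the full decomposition into irreducible characters for this family and for the others, in agreement with the formulas proposed for certain unitary quivers in \cite{FHMZ}. The evidence for the orthosymplectic quivers consists of calculations made one rank at a time, exactly in small rank and to finite order beyond that; see \cite{lattices, folding, lab}. We know of no earlier proof for general $k$. To state the predictions we need some notation.

For $a\ge2$, let $K_a$ be $SO(a)$ if $a$ is even and $Sp(\frac{a-1}{2})$ if $a$ is odd. It has rank $r=\lfloor a/2\rfloor$ and dual group $SO(a)$. A \emph{flux} for $K_a$ is a dominant weight of $\Spin(a)$. This is an element $\lambda$ of $\Z^r\cup(\frac12+\Z)^r$ with $\lambda_1\ge\dots\ge\lambda_r\ge0$ if $a$ is odd, and $\lambda_1\ge\dots\ge\lambda_{r-1}\ge|\lambda_r|$ if $a$ is even. Let $\Lambda_a$ be the set of fluxes, and $\Lambda_a(m)$ the set of those with entries in $m+\Z$. Let $W_\lambda(t)$ be the Poincar\'e polynomial of the stabilizer of $\lambda$ in the Weyl group. Put $t=\tau^2$ and
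\begin{gather*}
p_a(\lambda):=\frac{1}{(1-t)^{r}W_\lambda(t)},\qquad
\rho_a(\lambda):=\sum_{i=1}^r\bigl(\lceil a/2\rceil-i\bigr)|\lambda_i|,\\
h(\lambda,\mu):=\sum_{i,j}\max(|\lambda_i|,|\mu_j|).
\end{gather*}
In the monopole formula, a node $K_a$ with flux $\lambda$ has weight $t^{-2\rho_a(\lambda)}p_a(\lambda)$, and an edge joining the fluxes $\lambda$ and $\mu$ has weight $t^{h(\lambda,\mu)}$. A node $U(1)$ has the same weights as $K_2$. One sums the product of all weights over the fluxes, which are taken to be all integral or all half-integral (see Sections~2.2 and~2.4.4 of \cite{lattices}).

Fix $d\ge2$ and put $n=\lfloor d/2\rfloor$. Our quivers have a central node $K_d$, two long legs $K_2-K_3-\dots-K_{d-1}$, and a short leg. If the central flux is $\lambda=\lambda^{(d)}\in\Lambda_d(m)$, a long leg contributes
$$ T_d(\lambda):=\sum_{\lambda^{(a)}\in\Lambda_a(m)}\ \prod_{a=2}^{d-1} t^{h(\lambda^{(a+1)},\lambda^{(a)})-2\rho_a(\lambda^{(a)})}\,p_a(\lambda^{(a)}), $$
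the sum being over $\lambda^{(2)},\dots,\lambda^{(d-1)}$. The short leg begins with a node of rank one, so it contributes
$$ B(\lambda):=\sum_{m\ge0,\ m\in\lambda_1+\Z}\beta_m\,t^{\sum_i\max(|\lambda_i|,m)} $$
for certain weights $\beta_m$. For an integer $k\ge0$, the families of \cite{O5} are the following.
\begin{itemize}
\item[(A)] The $E_8$ family. Here $d=2k+6$, the short leg is $Sp(1)$, and $\beta_m=t^{-2m}p_3(m)$.
\item[(B)] The $E_7$ family. Here $d=2k+4$, the short leg is $Sp(1)-SO(2)$, and
$$ \beta_m=t^{-2m}p_3(m)\,\frac1{1-t}\sum_{i\in m+\Z}t^{\max(|i|,m)}\zeta^{2i}. $$
\item[(C)] The families $E_6,E_5,E_4,\dots$ Here $2\le d\le 2k+3$, and the short leg is $U(1)$ with $f=k+1-n$ hypermultiplets of charge two. Thus $\beta_0=1/(1-t)$, and $\beta_m=t^{fm}(q^{2m}+q^{-2m})/(1-t)$ for $m>0$.
\end{itemize}
The variables $\zeta$ and $q$ record the flux of the abelian node. The \emph{folded} quiver of \cite{folding} has a single long leg. It is attached by a double edge, which replaces $\lambda$ by $2\lambda$, and its fluxes are integral. The two Hilbert series are therefore
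\begin{align*}
\HS&=\sum_{\lambda\in\Lambda_d}t^{-2\rho_d(\lambda)}p_d(\lambda)B(\lambda)\,T_d(\lambda)^2,\\
\HS^{\fold}&=\sum_{\lambda\in\Lambda_d}t^{-2\rho_d(\lambda)}p_d(\lambda)B(\lambda)\,T_d(2\lambda).
\end{align*}

Hall-Littlewood polynomials enter through the long legs. Let $\Phi^+$ and $W$ be the positive roots and the Weyl group of $\Spin(d)$, and set
\begin{equation}\label{Hdef}
D(u):=(1-u^{-1})(1-tu),\qquad
H_\lambda(y):=\sum_{w\in W}w\Bigl(y^\lambda\prod_{\alpha\in\Phi^+}\frac1{D(y^\alpha)}\Bigr).
\end{equation}
This is a power series in $t$ whose coefficients are Laurent polynomials in $y_1^{1/2},\dots,y_n^{1/2}$.

\begin{theorem}\label{legthm}
For every $\lambda\in\Lambda_d$, integral or half-integral,
$$ T_d(\lambda)=t^{\rho_d(\lambda)}H_\lambda(1,\dots,1). $$
\end{theorem}

This formula was proposed by Cremonesi, Hanany, Mekareeya and Zaffaroni \cite{CHMZ1}. Its analogue for unitary legs has a geometric explanation in \cite{BFN}, and \cite{BFT} contains related geometry for orthogonal groups. For us it is an auxiliary result, and we include a direct proof. It shows that $\HS$ and $\HS^{\fold}$ are the values at $x=y=(1,\dots,1)$ of the \emph{refined} series
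\begin{align*}
Z(x,y)&:=\sum_{\lambda\in\Lambda_d}p_d(\lambda)B(\lambda)H_\lambda(x)H_\lambda(y),\\
Z^{\fold}(y)&:=\sum_{\lambda\in\Lambda_d}p_d(\lambda)B(\lambda)H_{2\lambda}(y).
\end{align*}
This way of refining the monopole formula is the one used in \cite{CHMZ2, lattices, folding}.

Given a graded character $\sum_\nu c_\nu\chi_\nu$ of a semisimple group with fundamental weights $\omega_i$, its \emph{highest weight generating function} is obtained by replacing $\chi_{\sum\nu_i\omega_i}$ with $\prod\xi_i^{\nu_i}$. In case (B) we also regard $\zeta$ as a torus variable for $SL_2$, and write $\eta^j$ for $\zeta^j+\zeta^{j-2}+\dots+\zeta^{-j}$.

\begin{question}
Is $Z$ the restriction of a graded character of $\Spin(2d)$, with the highest weight generating function predicted in \cite{O5}? Is $Z^{\fold}$ the restriction of a graded character of $SL_d$?
\end{question}

The answer to both parts is yes. For $\Spin(2d)$, put $\xi_+=\xi_-=\xi_d$ if $d$ is even, and $\xi_+=\xi_{d-1}$, $\xi_-=\xi_d$ if $d$ is odd. Let
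$$ \Pi:=\prod_{i=1}^{n-1}(1-\xi_{2i}\tau^{2i})^{-1}. $$

\begin{theorem}\label{mainthm}
For every $k\ge0$, the series $Z$ is the restriction to $\Spin(d)\times\Spin(d)$ of the graded character of $\Spin(2d)$ whose highest weight generating function is
\begin{align*}
\mathrm{(A)}\quad&\frac{\Pi}{(1-\tau^4)(1-\xi_d\tau^{k+1})(1-\xi_d\tau^{k+3})},\\[1mm]
\mathrm{(B)}\quad&\frac{\Pi\cdot(1-\eta^2\xi_d^2\tau^{2k+6})}{(1-\tau^4)(1-\eta^2\tau^2)(1-\xi_d^2\tau^{2k+4})(1-\eta\xi_d\tau^{k+1})(1-\eta\xi_d\tau^{k+3})},\\[1mm]
\mathrm{(C)}\quad&\frac{\Pi\cdot(1-\xi_+\xi_-\tau^{2k+2})}{(1-\tau^2)(1-\xi_+\xi_-\tau^{2n})(1-q\xi_+\tau^{k+1})(1-q^{-1}\xi_-\tau^{k+1})}
\end{align*}
in the three cases. In particular, the monopole formula $\HS$ is the graded dimension of this character.
\end{theorem}

These are the infinite coupling entries in Table~4 of \cite{O5}, where our $\xi_i,\eta,\tau$ are called $\mu_i,\nu,t$. We have left out only the degenerate cases $d\le1$, which have no central node.

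\begin{theorem}\label{foldthm}
In each of the three cases, $Z^{\fold}$ is the restriction to $SO(d)$ of a graded character of $SL_d$. Its highest weight generating function is obtained from Theorem~\ref{mainthm} by the substitution
$$ \xi_{2i}\longmapsto\xi_i\xi_{d-i}\quad(1\le i<n),\qquad \xi_+\longmapsto\xi_n,\qquad \xi_-\longmapsto\xi_{d-n}. $$
\end{theorem}

This substitution is the rule observed in \cite{folding}; see (3.6) and (3.18) there. Both theorems come from evaluating the contribution of a single flux $m$ on the short leg. In the next statement, an entry in square brackets is present only when $d$ is odd.

\begin{theorem}\label{identities}
Let $d\ge2$ and $m\in\frac12\Z_{\ge0}$, and put
$$ c_m(\lambda):=p_d(\lambda)\,t^{\sum_i\max(|\lambda_i|-m,\,0)}. $$
Then, with $\kappa$ running over the partitions with at most $n$ parts,
\begin{multline}\label{cauchy}
\sum_{\lambda\in\Lambda_d(m)}c_m(\lambda)H_\lambda(x)H_\lambda(y)\\
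=\sum_\kappa t^{|\kappa|}\,\chi^{\Spin(2d)}_{(m,\dots,m)+(\kappa_1,\kappa_1,\dots,\kappa_n,\kappa_n,[0])}(x,y,[1]),
\end{multline}
and
\begin{multline}\label{littlewood}
\sum_{\lambda\in\Lambda_d(m)}c_m(\lambda)H_{2\lambda}(y)\\
=\sum_\kappa t^{|\kappa|}\,\chi^{GL_d}_{(2m+\kappa_1,\dots,2m+\kappa_n,[0],-\kappa_n,\dots,-\kappa_1)}(y,y^{-1},[1]).
\end{multline}
\end{theorem}

At $t=0$ these are branching rules for rectangular highest weights, of the kind studied by Okada \cite{okada}. For general $t$ we write each right-hand side as a sum over cosets in a Weyl group, and compute its Hall-Littlewood coefficients as contour integrals. The main point is that most cosets contribute zero, and what remains is an integral for $GL_n$. The same argument reduces Theorem~\ref{legthm} to an identity of Warnaar \cite{warnaar}.

Our results concern graded characters. We do not construct an action of $\Spin(2d)$ on the Coulomb branch, nor an isomorphism with the Coulomb branch of a unitary quiver, although \cite{O5} predicts both. Theorem~\ref{identities} suggests where to look. Its right-hand sides are the graded Euler characteristics of line bundles on the cotangent bundles of an orthogonal Grassmannian and of an ordinary one. It would be interesting to identify their spaces of sections with the summands of the Coulomb branch algebra of fixed flux $m$. The forked quivers of \cite{forks} seem a natural further test of the method.

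\section{Hall-Littlewood expansions and contour integrals}\label{prelim}

The definition (\ref{Hdef}) makes sense for any reductive group. For general linear groups we write $H^A_\lambda$, and we allow all entries of $\lambda$ to be half-integers, which only introduces a square root of the determinant. In terms of the Hall-Littlewood polynomial
$$ P_\lambda(y)=\frac1{W_\lambda(t)}\sum_{w\in W}w\Bigl(y^\lambda\prod_{\alpha\in\Phi^+}\frac{1-ty^{-\alpha}}{1-y^{-\alpha}}\Bigr), $$
we have
\begin{equation}\label{HvsP}
H_\lambda=W_\lambda(t)\,P_\lambda\prod_{\alpha\in\Phi}(1-ty^\alpha)^{-1}.
\end{equation}
Recall from Section~10 of \cite{macroot} that $P_\lambda$ is a Laurent polynomial with coefficients in $\Z[t]$, that it equals $\chi_\lambda$ at $t=0$, and that
\begin{equation}\label{orth}
\frac1{|W|}\,\mathrm{CT}\Bigl[P_\lambda(y)P_\mu(y^{-1})\prod_{\alpha\in\Phi}\frac{1-y^\alpha}{1-ty^\alpha}\Bigr]=\frac{\delta_{\lambda\mu}}{W_\lambda(t)},
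\end{equation}
where $\mathrm{CT}$ is the constant term in $y$. For a dominant weight $\mu$, define
$$ \ell_\mu(\phi):=\mathrm{CT}\Bigl[\phi(y)\,y^{-\mu}\prod_{\alpha\in\Phi^+}D(y^\alpha)\Bigr]. $$
For $GL_n$ we write $\ell^A_\mu$.

\begin{lemma}\label{expansion}
Let $\phi$ be a power series in $t$ whose coefficients are $W$-invariant Laurent polynomials. Then $\phi=\sum_\mu\ell_\mu(\phi)H_\mu/W_\mu(t)$, and this is the only $t$-adically convergent expansion of $\phi$ in the $H_\mu$.
\end{lemma}

\begin{proof}
An expansion exists because $H_\mu\equiv\chi_\mu$ modulo $t$. The sum over $W$ of the translates of $y^{-\mu}\prod_{\alpha\in\Phi^+}D(y^\alpha)$ is $W_\mu(t)P_\mu(y^{-1})\prod_{\alpha\in\Phi}(1-y^\alpha)$. Hence (\ref{HvsP}) and (\ref{orth}) give $\ell_\mu(H_\lambda)=W_\lambda(t)\delta_{\lambda\mu}$.
\end{proof}

For $\Spin(d)$ we have $\prod_{\alpha\in\Phi^+}D(y^\alpha)=N(y)\Psi_d(y)$, where
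$$ N(y):=\prod_{i<j}D(y_i/y_j),\qquad \Psi_d(y):=\prod_{i<j}D(y_iy_j)\times\begin{cases}1&\text{if $d$ is even,}\\ \prod_iD(y_i)&\text{if $d$ is odd.}\end{cases} $$
Summing first over the symmetric group in (\ref{Hdef}) gives
\begin{equation}\label{levi}
H_\lambda(y)=\sum_v\frac{H^A_\lambda(v)}{\Psi_d(v)},\qquad v=(y_1^{\pm1},\dots,y_n^{\pm1}).
\end{equation}
All choices of signs occur if $d$ is odd, and those with an even number of minus signs occur if $d$ is even.

When $d$ is even, let $\bar\mu$ be $\mu$ with the sign of $\mu_n$ changed, and let $\bar\phi$ be $\phi$ with $y_n$ inverted. This involution preserves $\Phi^+$, so
\begin{equation}\label{flip}
\overline{H_\mu}=H_{\bar\mu},\qquad \ell_{\bar\mu}(\bar\phi)=\ell_\mu(\phi).
\end{equation}
It will therefore be enough to compute $\ell_\mu$ when $\mu_n\ge0$.

We compute constant terms as integrals. Take $0<t<1$ and radii
$$ t^{-1/2}>R_1>R_2>\dots>R_n>1, $$
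and integrate against $\prod_jdy_j/(2\pi\sqrt{-1}\,y_j)$ over the circles $|y_j|=R_j$. The variables $x_i$, when present, are generic points of the unit circle. Each series to which we apply $\ell_\mu$ is a finite sum of terms with denominators made of factors $1-M$ and $1-tM$. Here $M$ is a monomial, $1-M$ does not vanish on the contour, and $|tM|<1$ there. So the integral equals the constant term, and it may be computed term by term. We continue to write $\ell_\mu$ and $\ell^A_\mu$ for the integrals of the individual terms.

We will use the following facts about $D$. Its zeros are $1$ and $1/t$, it satisfies
\begin{equation}\label{Dsym}
D(1/(tu))=D(u),
\end{equation}
and $D(by^{\pm1})$ has a simple pole at both $y=0$ and $y=\infty$. Consider the integral of $g(y)/D(by)$ over a circle with $1/b$ inside and $1/(tb)$ outside. If we move the circle inward, the pole at $1/b$ contributes $g(1/b)/(1-t)$. If we move it outward, the pole at $1/(tb)$ contributes $g(1/(tb))/(1-t)$. Finally, an integral is zero if its integrand has no poles outside the circle and vanishes at infinity, or has none inside and vanishes at zero.

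\begin{lemma}\label{vanishing}
Let $\mu\in\Lambda_d$ have $\mu_n\ge0$. Let $v=(y_1^{\pm1},\dots,y_n^{\pm1})$ be different from $y$, and let $j$ be the least index with $v_j=y_j^{-1}$. Let $\mathcal B$ consist of the $v_l$ with $l\ne j$, together with $1$ if $d$ is odd. Suppose that $y^{-\mu}g(v)$ is rational and regular on the contour, and that as a function of $y_j$,
\begin{enumerate}
\item $g(v)=O(y_j^{-n})$ at infinity, and
\item $y^{-\mu}g(v)\prod_{b\in\mathcal B}(1-tby_j)$ has no finite poles with $|y_j|>R_j$.
\end{enumerate}
Then $\ell_\mu\bigl(g(v)/\Psi_d(v)\bigr)=0$.
\end{lemma}

\begin{proof}
The integrand is $y^{-\mu}g(v)N(y)\Psi_d(y)/\Psi_d(v)$. The factors of $\Psi_d(v)$ that involve $y_j$ are the $D(b/y_j)$ with $b\in\mathcal B$. Those with $b=v_l=y_l$ and $l<j$ cancel against $N(y)$. The others vanish only inside the circle, since then $|b|<R_j$. What is left of $N(y)\Psi_d(y)$ still contains $D(by_j)$ for every $b\in\mathcal B$, and these factors remove the outer poles of $g(v)$. At infinity $N(y)=O(y_j^{n-1})$ and $\Psi_d(y)/\Psi_d(v)$ is bounded. Since $\mu_j\ge0$, the integrand is $O(y_j^{-1})$, and so its integral over $y_j$ is zero.
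\end{proof}

\section{Integrals for $GL_n$}

For $\nu\in\Z^n$, write $|\nu|_+:=\sum_i\max(\nu_i,0)$. The first formula below is, in substance, the familiar Hall-Littlewood expansion of a bifundamental hypermultiplet (cf.~\cite{GRRY}).

\begin{proposition}\label{GLintegrals}
Let $\nu\in\Z^n$ be dominant, and let $u_1,\dots,u_n$ be distinct points of the unit circle. Then
\begin{align}
\ell^A_\nu\Bigl(\prod_{i,j}\frac1{D(u_iy_j)}\Bigr)&=\frac{t^{|\nu|_+}}{(1-t)^n}\,H^A_\nu(u),\label{GLcauchy}\\
\ell^A_\nu\Bigl(\prod_{i\le j}\frac1{D(y_iy_j)}\Bigr)&=\begin{cases}(1-t)^{-n}\,t^{|\nu|_+/2}&\text{if all $\nu_i$ are even,}\\0&\text{otherwise.}\end{cases}\label{GLlittlewood}
\end{align}
\end{proposition}

\begin{proof}
In (\ref{GLcauchy}) the integrand is $O(y_j^{-\nu_j-1})$ at infinity and $O(y_j^{1-\nu_j})$ at zero. Move $y_j$ outward if $\nu_j>0$ and inward otherwise. We obtain a sum over all maps $\sigma:\{1,\dots,n\}\to\{1,\dots,n\}$ of the residues at
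$$ y_j=\begin{cases}1/(tu_{\sigma(j)})&\text{if $\nu_j>0$,}\\ 1/u_{\sigma(j)}&\text{if $\nu_j\le0$.}\end{cases} $$
If $\sigma(i)=\sigma(j)$ with $i<j$, then $y_i/y_j$ is $1$ or $1/t$, because $\nu_i\ge\nu_j$. So $N(y)$ vanishes, and only permutations contribute.

Suppose that $\sigma$ is the identity. The monomial $y^{-\nu}$ and the factors $D(u_jy_j)$ give $(1-t)^{-n}t^{|\nu|_+}u^\nu$. For $i<j$ put $a=u_i/u_j$. According as neither variable, only $y_i$, or both have moved outward, the factor $D(y_i/y_j)/\bigl(D(u_iy_j)D(u_jy_i)\bigr)$ becomes
$$ \frac{D(1/a)}{D(a)D(1/a)},\qquad \frac{D(1/(ta))}{D(a)D(1/(ta))},\qquad\text{or}\qquad \frac{D(1/a)}{D(a/t)D(1/(ta))}. $$
By (\ref{Dsym}) each of these is $1/D(a)$. The other permutations permute the $u_i$, and summing over them gives (\ref{GLcauchy}).

Let $I_n(\nu)$ be the left-hand side of (\ref{GLlittlewood}). Its integrand is regular for $1<|y_j|<t^{-1/2}$. The substitution $y_j\mapsto t^{-1/2}/y_{n+1-j}$ and (\ref{Dsym}) give
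$$ I_n(\nu)=t^{(\nu_1+\dots+\nu_n)/2}\,I_n(-\nu_n,\dots,-\nu_1). $$
The right-hand side of (\ref{GLlittlewood}) satisfies the same relation, so we may assume that $\nu_1\ge0$. The part of the integrand that involves $y_1$ is
$$ \frac{y_1^{-\nu_1}}{D(y_1^2)}\prod_{j>1}\frac{D(y_1/y_j)}{D(y_1y_j)}. $$
This vanishes at infinity, and we move $y_1$ outward. At the poles $y_1=\pm t^{-1/2}$ the product over $j$ equals $1$ by (\ref{Dsym}). These two poles contribute
$$ \frac{1+(-1)^{\nu_1}}{2}\cdot\frac{t^{\nu_1/2}}{1-t}\,I_{n-1}(\nu_2,\dots,\nu_n). $$
The other poles are $y_1=1/(ty_j)$. At such a pole, (\ref{Dsym}) turns $D(y_1/y_j)$ into $D(y_j^2)$ and $D(y_1^2)$ into $D(ty_j^2)$. For $l\ne1,j$ it turns $D(y_1/y_l)/D(y_1y_l)$ into $D(y_jy_l)/D(y_j/y_l)$. After cancellation, the part of the residue that involves $y_j$ is
$$ \frac{y_j^{\nu_1-\nu_j}}{D(ty_j^2)}\prod_{1<l<j}\frac{D(y_l/y_j)}{D(y_j/y_l)}
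=\frac{y_j^{\nu_1-\nu_j}}{D(ty_j^2)}\prod_{1<l<j}\frac{ty_l-y_j}{y_l-ty_j}. $$
This has no poles inside $|y_j|=R_j$ and vanishes at zero, so its integral is zero. Now (\ref{GLlittlewood}) follows by induction from $I_0=1$.
\end{proof}

For a finite sequence $\lambda$ and a real number $s$, let $\lambda'(s)$ be the number of entries of $\lambda$ that exceed $s$. If $\mu$ has $n$ entries and $\lambda$ has $n$ or $n+1$, set
$$ e(\lambda,\mu):=\int_{-\infty}^{\infty}\binom{\lambda'(s)-\mu'(s)}{2}\,ds,\qquad\text{where}\quad\binom z2=\frac{z(z-1)}2. $$
The integrand is nonnegative, and it vanishes to the left and to the right of all the entries. Adding a common constant to all entries does not change $e(\lambda,\mu)$.

\begin{proposition}\label{GLbranching}
Let $\lambda$ and $\mu=(\mu_1,\dots,\mu_n)$ be dominant, with entries all in $\Z$ or all in $\frac12+\Z$. Put
$$ g_\lambda(y):=\begin{cases}H^A_\lambda(y_1,\dots,y_n,1)&\text{if $\lambda$ has $n+1$ entries,}\\ H^A_\lambda(y)\prod_iD(y_i)^{-1}&\text{if $\lambda$ has $n$ entries.}\end{cases} $$
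Then $\ell^A_\mu(g_\lambda)=(1-t)^{-n}\,t^{e(\lambda,\mu)}$.
\end{proposition}

\begin{proof}
After a shift we may assume that the entries are integers. We use the symmetric functions $P_\kappa$ and $Q_\kappa$ of Chapter~III of \cite{macbook}, and write $\kappa'$ for the conjugate of a partition $\kappa$. Theorem~1.1 of Warnaar \cite{warnaar} states that
\begin{multline*}
\sum_{\kappa,\mu}t^{\sum_{s\ge1}\left[\binom{\kappa'_s}2+\binom{\mu'_s}2-\kappa'_s\mu'_s\right]}P_\kappa(X)P_\mu(Y)\\
=\prod_i\frac1{(1-X_i)(1-Y_i)}\prod_{i,j}\frac{1-X_iY_j}{1-t^{-1}X_iY_j},
\end{multline*}
the sum being over all pairs of partitions. Put $Y=(ty_1,\dots,ty_n)$, and take the coefficient of $P_\kappa(X)$ with the help of the Cauchy identity
$$ \sum_\kappa P_\kappa(X)Q_\kappa(X')=\prod_{i,j}\frac{1-tX_iX'_j}{1-X_iX'_j} $$
for $X'=(y_1,\dots,y_n,1,t,t^2,\dots)$. The result is
\begin{equation}\label{war}
\sum_\mu t^{\sum_{s\ge1}\binom{\kappa'_s-\mu'_s}2}P_\mu(y)=\frac{Q_\kappa(y_1,\dots,y_n,1,t,t^2,\dots)}{\prod_j(1-ty_j)}.
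\end{equation}

Suppose that $\lambda$ has $n+1$ entries, and take $\kappa=\lambda+(M,\dots,M)$ with $M$ large. We divide (\ref{war}) by $(y_1\cdots y_n)^M$ and let $M\to\infty$ in the $t$-adic topology. The left-hand side tends to $\sum_\mu t^{e(\lambda,\mu)}P_\mu(y)$, summed over all dominant $\mu\in\Z^n$. This converges because $e(\lambda,\mu)\ge\max(\mu_1-\lambda_1,\lambda_{n+1}-\mu_n)$. On the right we use the formula (\cite{macbook}, Section~III.2)
$$ Q_\kappa(X')=(1-t)^{n+1}\sum_{a_1,\dots,a_{n+1}}\ \prod_{i=1}^{n+1}\Bigl(a_i^{\kappa_i}\prod_{b\in X'\setminus\{a_1,\dots,a_i\}}\frac{a_i-tb}{a_i-b}\Bigr), $$
where the $a_i$ run over distinct members of $X'$. A term with $a_i=t^j$, $j\ge1$, vanishes unless $t^{j-1}$ occurs among $a_1,\dots,a_{i-1}$. So there are only finitely many nonzero terms of this kind, and each is divisible by $t^{\lambda_{n+1}+M}$. In the other terms the $a_i$ are a permutation of $y_1,\dots,y_n,1$, and $\prod_{j\ge1}(a-t^{j+1})/(a-t^j)=1/(1-t/a)$. Hence
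$$ \sum_\mu t^{e(\lambda,\mu)}P_\mu(y)=\frac{(1-t)^n\,W_\lambda(t)P_\lambda(y,1)}{\prod_j(1-ty_j)(1-t/y_j)}. $$
Divide by $\prod_{i\ne j}(1-ty_i/y_j)$. Then (\ref{HvsP}) and Lemma~\ref{expansion} give the first case.

Now suppose that $\lambda$ has $n$ entries. Sorting the terms of (\ref{Hdef}) by the variable that carries the last exponent, we have
$$ H^A_{(\lambda,-M)}(y,1)=g_\lambda(y)+\sum_iy_i^{-M}\phi_i(y), $$
where the $\phi_i$ are independent of $M$ and bounded on the contour. Apply $\ell^A_\mu$ and let $M\to\infty$. Since $R_i>1$, and $e((\lambda,-M),\mu)=e(\lambda,\mu)$ for large $M$, the second case follows from the first.
\end{proof}

\section{Proof of Theorem~\ref{legthm}}

We remove one node of the leg at a time. In this section $d\ge3$, and $y=(y_1,\dots,y_r)$ with $r=\lfloor(d-1)/2\rfloor$ denotes the torus variables of $\Spin(d-1)$. We write $\lambda^+$ for the sequence of absolute values of the entries of $\lambda$.

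\begin{proposition}\label{branching}
Let $\lambda\in\Lambda_d(m)$. The restriction of $H_\lambda$ to $\Spin(d-1)$, which is $H_\lambda(y)$ for odd $d$ and $H_\lambda(y,1)$ for even $d$, equals
$$ \sum_{\mu\in\Lambda_{d-1}(m)}t^{e(\lambda^+,\mu^+)}\,p_{d-1}(\mu)\,H_\mu(y). $$
\end{proposition}

\begin{proof}
We compute $\ell_\mu$ of the restriction and apply Lemma~\ref{expansion}. By (\ref{flip}) we may assume that $\lambda=\lambda^+$ and $\mu=\mu^+$. For either parity of $d$, formula (\ref{levi}) writes the restriction as
$$ \sum_v\frac{g_\lambda(v)}{\Psi_{d-1}(v)}, $$
where $g_\lambda$ is as in Proposition~\ref{GLbranching} and $v=(y_1^{\pm1},\dots,y_r^{\pm1})$ runs over all choices of signs. Indeed, for even $d$ the sign attached to the variable $1$ absorbs the parity condition.

We check the hypotheses of Lemma~\ref{vanishing}, for $\Spin(d-1)$, when $v\ne y$. Each term in the definition of $g_\lambda(v)$ is a nonnegative power of $v_j$ divided by $r$ factors $D$ that involve $v_j$, up to factors free of $v_j$. So $g_\lambda(v)=O(y_j^{-r})$. By (\ref{HvsP}), the outer poles in $y_j$ come only from the factors $1-tv_ly_j$ with $l\ne j$, and from $1-ty_j$ when $d$ is even. Thus the lemma applies, and only $v=y$ contributes. That term gives $\ell^A_\mu(g_\lambda)=(1-t)^{-r}t^{e(\lambda,\mu)}$.
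\end{proof}

\begin{proof}[Proof of Theorem~\ref{legthm}]
We first show that for $\lambda\in\Lambda_d$ and $\mu\in\Lambda_{d-1}$,
\begin{equation}\label{exponent}
h(\lambda,\mu)-\rho_d(\lambda)-\rho_{d-1}(\mu)=e(\lambda^+,\mu^+).
\end{equation}
Let $a$ and $b$ be the values at $s>0$ of $(\lambda^+)'$ and $(\mu^+)'$. Note that $\lceil d/2\rceil=r+1$ and $\lceil(d-1)/2\rceil=n$. So $h(\lambda,\mu)$, $\rho_d(\lambda)$ and $\rho_{d-1}(\mu)$ are the integrals over $s>0$ of
$$ ra+nb-ab,\qquad (r+1)a-\binom{a+1}2,\qquad nb-\binom{b+1}2. $$
The first expression minus the other two is $\binom{a-b}2$, which proves (\ref{exponent}).

The theorem is trivial for $d=2$. For $d\ge3$ and $\lambda\in\Lambda_d(m)$, induction and (\ref{exponent}) give
\begin{align*}
T_d(\lambda)&=\sum_{\mu\in\Lambda_{d-1}(m)}t^{h(\lambda,\mu)-2\rho_{d-1}(\mu)}p_{d-1}(\mu)\,T_{d-1}(\mu)\\
&=t^{\rho_d(\lambda)}\sum_{\mu\in\Lambda_{d-1}(m)}t^{e(\lambda^+,\mu^+)}p_{d-1}(\mu)\,H_\mu(1,\dots,1).
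\end{align*}
By Proposition~\ref{branching} the last sum converges to $H_\lambda(1,\dots,1)$. All the summands have nonnegative coefficients, so the order of summation does not matter.
\end{proof}

\section{Proof of Theorem~\ref{identities}}

Let $F_m$ and $G_m$ be the right-hand sides of (\ref{cauchy}) and (\ref{littlewood}). We begin by writing them as finite sums. The classical identities of Littlewood and Cauchy are
\begin{align*}
\prod_{i<j}(1-tz_iz_j)^{-1}&=\sum_\kappa t^{|\kappa|}s_{(\kappa_1,\kappa_1,\kappa_2,\kappa_2,\dots)}(z),\\
\prod_{i,j}(1-tz_iz'_j)^{-1}&=\sum_\kappa t^{|\kappa|}s_\kappa(z)s_\kappa(z').
\end{align*}
Combine them with the Weyl character formula, summed first over the Weyl group of the Levi subgroup $GL_d$ of $SO(2d)$, or of the Levi subgroup $GL_n\times GL_{d-n}$ of $GL_d$. For $F_m$ this gives
\begin{equation}\label{Fsum}
F_m=\sum_{u,v}\frac{(u_1\cdots u_nv_1\cdots v_n)^m}{\Psi_d(u)\Psi_d(v)\prod_{i,j}D(u_iv_j)},
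\end{equation}
where $u_i=x_i^{\pm1}$ and $v_j=y_j^{\pm1}$. The signs are arbitrary if $d$ is odd, and the total number of minus signs is even if $d$ is even. For $G_m$ it gives
\begin{equation}\label{Gsum}
G_m=\sum_I\ \prod_{a\in I}a^{2m}\prod_{a\in I,\ b\notin I}\frac1{D(a/b)},
\end{equation}
where $I$ runs over the $n$-element subsets of the $d$-element set $\{y_1^{\pm1},\dots,y_n^{\pm1},[1]\}$.

\begin{proof}[Proof of (\ref{cauchy})]
All exponents of $y$ in $F_m$ lie in $m+\Z$. By Lemma~\ref{expansion}, we must show that for $\lambda\in\Lambda_d(m)$,
\begin{equation}\label{goal}
\ell_\lambda(F_m)=(1-t)^{-n}\,t^{\sum_i\max(|\lambda_i|-m,0)}\,H_\lambda(x).
\end{equation}
For even $d$, the series $F_m$ is unchanged when $x_n$ and $y_n$ are both inverted. So by (\ref{flip}) we may assume that $\lambda_n\ge0$.

Fix $u$, and let $g(v)=(v_1\cdots v_n)^m\prod_{i,j}D(u_iv_j)^{-1}$. If $v_j=y_j^{-1}$, then $g(v)=O(y_j^{-m-n})$ at infinity, and its poles in $y_j$ have absolute value $1$ or $t$. By Lemma~\ref{vanishing}, only the terms of (\ref{Fsum}) with $v=y$ contribute. In these terms $u$ runs over the same set of signs as in (\ref{levi}). Put $\nu=\lambda-(m,\dots,m)$. By (\ref{GLcauchy}),
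$$ \ell_\lambda(F_m)=\sum_u\frac{(u_1\cdots u_n)^m}{\Psi_d(u)}\cdot\frac{t^{|\nu|_+}H^A_\nu(u)}{(1-t)^n}
=\frac{t^{|\nu|_+}}{(1-t)^n}\sum_u\frac{H^A_\lambda(u)}{\Psi_d(u)}, $$
and this is (\ref{goal}).
\end{proof}

\begin{proof}[Proof of (\ref{littlewood})]
The series $G_m$ has integral exponents and is unchanged when $y_n$ is inverted. So it is enough to compute $\ell_\mu(G_m)$ for integral $\mu$ with $\mu_n\ge0$. We claim that only $I=\{y_1,\dots,y_n\}$ contributes.

Fix any other $I$. Call an index $l$ \emph{positive} if $y_l\in I$ and $y_l^{-1}\notin I$, and let $j$ be the least index that is not positive. Let $\mathcal C$ consist of the $y_l^{\pm1}$ with $l>j$, together with $1$ if $d$ is odd. Every $b\in\mathcal C$ has $|b|<R_j$. The factors of $N(y)\Psi_d(y)$ that involve $y_j$ are
\begin{equation}\label{numerator}
\prod_{i<j}D(y_i/y_j)D(y_iy_j)\prod_{b\in\mathcal C}D(by_j),
\end{equation}
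and there are $d-2$ of them.

First suppose that $I$ contains both or neither of $y_j^{\pm1}$. The factors of the denominator in (\ref{Gsum}) that involve $y_j$ then come in pairs $D(b/y_j)D(by_j)$. Here $b$ runs over the inverses of the elements outside $I$ in the first case, and over the elements of $I$ in the second. In both cases these $b$ are $y_1,\dots,y_{j-1}$ and some distinct members of $\mathcal C$. The pairs with $b=y_i$, $i<j$, cancel against (\ref{numerator}). For $b\in\mathcal C$, the factor $D(by_j)$ cancels and $D(b/y_j)$ vanishes only inside the circle. So there are no outer poles. There are at least $n$ pairs and $2n\ge d-1$, so the integrand is $O(y_j^{-1})$ at infinity. Its integral is therefore zero.

Now suppose that $y_j^{-1}\in I$ and $y_j\notin I$. For $b\in\mathcal C$, let $c(b)\in\{0,1,2\}$ count how many of the conditions $b\in I$ and $b^{-1}\notin I$ hold. Then $c(b)+c(b^{-1})=2$, and so $\sum_{b\in\mathcal C}(1-c(b))=0$. The part of the integrand that involves $y_j$ is
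\begin{equation}\label{yjpart}
\frac{y_j^{-2m-\mu_j}}{D(y_j^{-2})}\prod_{i<j}\frac{D(y_iy_j)}{D(y_i/y_j)}\prod_{b\in\mathcal C}\frac{D(by_j)}{D(b/y_j)^{c(b)}}.
\end{equation}
This vanishes at infinity, and its only outer poles are simple poles at $y_j=y_i$ for $i<j$. Fix such an $i$. The factors of the integrand that involve $y_i$ but not $y_j$ are
$$ \frac{y_i^{2m-\mu_i}}{D(y_i^2)}\prod_{l<i}\frac{D(y_l/y_i)}{D(y_ly_i)}\prod_{i<l<j}\frac{D(y_i/y_l)}{D(y_iy_l)}\prod_{b\in\mathcal C}D(by_i)^{1-c(b)}. $$
Multiply this by the residue of (\ref{yjpart}) at $y_j=y_i$. Up to a constant, the product is
$$ \frac{y_i^{-\mu_i-\mu_j}}{D(y_i^{-2})}\prod_{i<l<j}\frac{D(y_i/y_l)}{D(y_l/y_i)}\prod_{b\in\mathcal C}\frac{D(by_i)^{2-c(b)}}{D(b/y_i)^{c(b)}}. $$
All its finite poles lie inside $|y_i|=R_i$, and it is $O(y_i^{-2})$ at infinity. So its integral over $y_i$ is zero, and the claim is proved.

The term of (\ref{Gsum}) with $I=\{y_1,\dots,y_n\}$ is
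$$ \frac{(y_1\cdots y_n)^{2m}}{\Psi_d(y)\prod_{i\le j}D(y_iy_j)}. $$
Thus $\ell_\mu(G_m)$ is given by (\ref{GLlittlewood}) with $\nu=\mu-(2m,\dots,2m)$. It vanishes unless $\mu=2\lambda$ with $\lambda\in\Lambda_d(m)$, and then it equals $(1-t)^{-n}t^{\sum_i\max(\lambda_i-m,0)}$. Since $W_{2\lambda}(t)=W_\lambda(t)$, Lemma~\ref{expansion} gives (\ref{littlewood}).
\end{proof}

\section{Proofs of Theorems~\ref{mainthm} and~\ref{foldthm}}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
We have $\max(|\lambda_i|,m)=m+\max(|\lambda_i|-m,0)$. In all three cases $\beta_mt^{nm}$ is divisible by $t^{(k+1)m}$. So only finitely many pairs $(m,\lambda)$ contribute to each power of $\tau$ in $Z$, and we may sum over $\lambda$ first. By (\ref{cauchy}),
\begin{equation}\label{Zsum}
Z=\sum_{m\in\frac12\Z_{\ge0}}\beta_m\,t^{nm}F_m.
\end{equation}
Put $j=2m$. The weight $(m,\dots,m)$ is $j\omega_d$. The weight with $2i$ ones followed by zeros is $\omega_{2i}$ for $i<n$, and it corresponds to the monomial $\xi_+\xi_-$ for $i=n$. Hence $t^{nm}F_m$ is the restriction of the character with generating function
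\begin{equation}\label{sector}
\frac{\Pi\cdot(\xi_\pm\tau^n)^j}{1-\xi_+\xi_-\tau^{2n}}.
\end{equation}
Either sign may be used. Indeed, for odd $d$ the two choices differ by the diagram automorphism, which fixes the point $(x,y,1)$.

We have $p_3(0)=1/(1-\tau^4)$ and $p_3(m)=1/(1-\tau^2)$ for $m>0$. Therefore
\begin{equation}\label{sp1}
\sum_{j\ge0}p_3(j/2)\,a^j=\frac{1+a\tau^2}{(1-\tau^4)(1-a)}.
\end{equation}

In case (A), $\beta_m=\tau^{-2j}p_3(m)$ and $n=k+3$. Apply (\ref{sp1}) with $a=\xi_d\tau^{k+1}$. The denominator in (\ref{sector}) is $1-a^2\tau^4$, so the sum is $\Pi/\bigl((1-\tau^4)(1-a)(1-a\tau^2)\bigr)$, as claimed.

In case (B), comparing coefficients of $\zeta$ shows that
$$ \frac1{1-t}\sum_{i\in m+\Z}t^{\max(|i|,m)}\zeta^{2i}=\sum_{l\ge0}t^{m+l}\bigl(\zeta^{j+2l}+\zeta^{j+2l-2}+\dots+\zeta^{-j-2l}\bigr). $$
So $\beta_m$ has generating function $\tau^{-j}\eta^jp_3(m)/(1-\eta^2\tau^2)$. Since $n=k+2$, we apply (\ref{sp1}) with $a=\eta\xi_d\tau^{k+1}$. Writing $1+a\tau^2$ as $(1-a^2\tau^4)/(1-a\tau^2)$ gives the stated formula.

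In case (C), use $\xi_+$ in (\ref{sector}) for the positive powers of $q$ and $\xi_-$ for the negative ones. Put $a_\pm=q^{\pm1}\xi_\pm\tau^{k+1}$. Since $n+f=k+1$, the sum (\ref{Zsum}) has generating function
$$ \frac{\Pi}{(1-\tau^2)(1-\xi_+\xi_-\tau^{2n})}\Bigl(1+\sum_{j\ge1}(a_+^j+a_-^j)\Bigr). $$
The expression in parentheses is $(1-a_+a_-)/\bigl((1-a_+)(1-a_-)\bigr)$, which finishes this case. The last assertion of the theorem follows from Theorem~\ref{legthm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{foldthm}]
By (\ref{littlewood}), $Z^{\fold}$ is given by (\ref{Zsum}) with $G_m$ in place of $F_m$. As weights of $SL_d$, the highest weights in $G_m$ are
$$ j\omega_n+\sum_{i=1}^n(\kappa_i-\kappa_{i+1})(\omega_i+\omega_{d-i}). $$
So $t^{nm}G_m$ has the generating function (\ref{sector}), after the substitution in the statement of the theorem. Again either sign may be used, since a representation of $SL_d$ and its dual have the same restriction to $SO(d)$. The three summations are then the same as before.
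\end{proof}

We end by comparing these formulas with some earlier calculations.

\begin{example}
Take $k=1$ in case (A), so that $d=8$. The generating function is
$$ \frac1{(1-\xi_2\tau^2)(1-\xi_4\tau^4)(1-\xi_6\tau^6)(1-\tau^4)(1-\xi_8\tau^2)(1-\xi_8\tau^4)}. $$
The coefficient of $\tau^2$ in $\HS$ is $120+128=248$. That of $\tau^4$ is
$$ 5304+13312+6435+1820+128+1=27000, $$
as in the introduction. For the folded quiver, Theorem~\ref{foldthm} gives $63+70=133$ as the coefficient of $\tau^2$. This agrees with the identification of its Coulomb branch with the closure of the minimal nilpotent orbit of $E_7$ in Section~4.1 of \cite{folding}.
\end{example}

\begin{example}
Take $k=3$ and $d=9$ in case (C), the third member of the $E_6$ family. The group is $\Spin(18)$. At $q=1$ the coefficient of $\tau^2$ is $153+1=154$, and that of $\tau^4$ is
$$ 8550+3060+153+1+2\cdot256=12276. $$
These match the expansion $1+154\tau^2+12276\tau^4+\cdots$ tabulated for this orthosymplectic quiver in \cite{lab}.
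\end{example}

\begin{example}
If the first node of the short leg is made a flavor node, only the flux $m=0$ occurs, and the refined series are $F_0$ and $G_0$. Their generating functions are
$$ \frac{\Pi}{1-\xi_+\xi_-\tau^{2n}}\qquad\text{and}\qquad\prod_{i=1}^n\frac1{1-\xi_i\xi_{d-i}\tau^{2i}}. $$
These are the formulas (3.2) and (3.5) of \cite{folding} for even $d$, and (3.14) and (3.17) for odd $d$. They describe the largest nilpotent orbits of square zero in $\mathfrak{so}_{2d}$ and $\mathfrak{sl}_d$.
\end{example}

\end{document}
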